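\documentclass[12pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\jj}{\mathfrak j}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{The minimal Tjurina number of a hypersurface with defect}
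\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subseteq\PP^n$ be a hypersurface of degree $d$ with defect, where $n$ is odd. In characteristic $0$, we prove that its Tjurina number is at least $\frac5{18}d^3(d-1)^{(n-3)/2}$, for all $d$ if $n=3$ and for large $d$ if $n\geq5$. This value is attained whenever $6$ divides $d$. A lower bound of the same order $d^{(n+3)/2}$ holds in every degree and every characteristic. For even $n$ and large $d$, the minimum is $(d-1)^{n/2}$ in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ and an integer $n\geq3$, and let $X=\{F=0\}\subseteq\PP^n_K$ be a hypersurface of degree $d$. Following Lindner \cite{Lindner}, we say that $X$ has \textit{defect} if one of the Betti numbers $h^n(X),\dots,h^{2n-2}(X)$ differs from that of $\PP^n$. The \textit{global Tjurina number} $\tau(X)$ is the length of the scheme defined by $F$ and its partial derivatives. It is infinite unless the singularities are isolated. We ask how small $\tau(X)$ can be if $X$ has defect.

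The main theorem of \cite{Lindner} states that in characteristic zero
$$\tau(X)\geq\frac{d-n+1}{n^2+n+1},$$
and that $\tau(X)\geq d-n+1$ if the singularities are weighted homogeneous. More is known for complex nodal hypersurfaces, which can have defect only when $n$ is even. Cheltsov \cite{Cheltsov} proved the sharp bound $(d-1)^2$ for $n=4$. Kloosterman \cite{Kloosterman} derived the bound $(d-1)^{n/2}$ from the Eisenbud--Green--Harris conjecture, for which a proof in characteristic zero has recently been announced \cite{OpenAI}. Cohomological descriptions of the defect for arbitrary isolated singularities are given by Jung and Saito \cite{JungSaito}.

For odd $n$, these results suggest a minimum of order $d^{(n+1)/2}$. The true order turns out to be $d^{(n+3)/2}$. In Section~\ref{S:high} we also determine the constant:

\begin{theorem}\label{T:Main}
Let $K$ have characteristic zero and let $n\geq3$ be odd. Suppose that $X\subseteq\PP^n_K$ is a hypersurface of degree $d$ with defect in algebraic de Rham, K\"ahler--de Rham, singular or \'etale cohomology. If $n=3$, or if $d$ is sufficiently large in terms of $n$, then
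$$\tau(X)\geq\frac5{18}\,d^3\,(d-1)^{(n-3)/2}.$$
For every odd $n\geq3$ and every $d$ divisible by $6$, some hypersurface with defect attains this value.
\end{theorem}

No assumption is made on the type of the singularities. For $n=3$, the theorem says that a normal surface of degree $d$ in $\PP^3$ with irregular resolution has $\tau\geq\frac5{18}d^3$. Equality holds for the surfaces $A^2+B^3+C^6=0$, where $A,B,C$ are general forms of degrees $d/2$, $d/3$, $d/6$.

In positive characteristic, \cite{Lindner} gives a linear bound for ordinary multiple points and $A_k$ singularities. Section~\ref{S:base} removes this restriction and also treats even $n$:

\begin{theorem}\label{T:AnyChar}
Let $K$ be algebraically closed of any characteristic, and let $X\subseteq\PP^n_K$ be a hypersurface of degree $d$ with defect in \'etale cohomology.
\begin{enumerate}[\normalfont(1)]
\item If $n$ is odd, then $\tau(X)\geq\frac1{w!}(d/n)^w$, where $w=(n+3)/2$.
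\item If $n$ is even and $d$ is sufficiently large in terms of $n$, then $\tau(X)\geq(d-1)^{n/2}$, and this is sharp.
\end{enumerate}
\end{theorem}

The constant $\frac5{18}$ comes from a statement on surfaces in arbitrary threefolds. It is proved in Section~\ref{S:surf} with the minimal model program.

\begin{theorem}\label{T:Surf}
Let $P$ be a smooth complex projective threefold and $Y\subseteq P$ an irreducible surface with isolated singularities, such that $Y^2\cdot H>0$ for some nef divisor $H$. Let $\widetilde Y$ be a resolution of $Y$. If $H^1(P,\CC)\to H^1(\widetilde Y,\CC)$ is not surjective, then
$$\tau(Y)\geq\lambda(Y)\geq\tfrac5{18}\,Y^3.$$
Here $\lambda(Y)$ is the sum of $\mu-\mu_+$ over the singular points, where $\mu$ is the rank and $\mu_+$ the positive index of the Milnor lattice.
\end{theorem}

To pass to higher dimensions, we show that the defect is detected on a subvariety of dimension $(n+3)/2$ and bounded degree, and then that this subvariety is linear. The argument is asymptotic in $d$. Thus the sharp constant remains open for $n\geq5$ and small $d$, and we give no explicit threshold for $d$.

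Excluding defect by positivity of the strict transform is an idea of \cite{PRS} and \cite{Lindner}. Extracting a subvariety of bounded degree from a small Hilbert function goes back to Otwinowska's work on Noether--Lefschetz loci \cite{Otwinowska}. Other borrowed techniques are credited where they are used.

\section{Base loci}\label{S:base}

In this section $K$ is algebraically closed of any characteristic, $S$ is the coordinate ring of $\PP^n$, and $X=\{F=0\}$ has isolated singularities. Let $J\subseteq S$ be generated by $F$ and its partial derivatives, let $\mathcal I$ be the associated ideal sheaf, and put $\tau=\tau(X)$.

\subsection{Cohomological tools}

We use $\ell$-adic cohomology, or singular cohomology if $K=\CC$, together with Deligne's theory of weights. As the singularities are isolated, defect can occur only in degree $n$, see \cite{Lindner}. Let $H^n_0(X)$ be the kernel of the Gysin map $H^n(X)\to H^{n+2}(\PP^n)(1)$. It is a complement of $H^n(\PP^n)$, so $X$ has defect if and only if $H^n_0(X)\neq0$.

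\begin{fact}[Purity, \cite{BBD}]\label{F:pure}
$H^n(X)$ is pure of weight $n$, since it coincides with intersection cohomology.
\end{fact}

\begin{fact}[Deligne's weak Lefschetz theorem, {\cite[Corollary~A.5]{Katz}}]\label{F:Lef}
Let $U\subseteq\PP^N$ be a smooth locally closed subvariety of dimension $n$, and let $U'$ be a general hyperplane section. Then $H^i(U)\to H^i(U')$ is bijective for $i\leq n-2$.
\end{fact}

\subsection{Defect and base loci}

Denote by $B_k\subseteq\PP^n$ the common zero set of $H^0(\mathcal I(k))$. If $T\subseteq B_k$ is irreducible of dimension $t$ and degree $e$, then
\begin{equation}\label{E:hilb}
\tau\geq\dim(S/I_T)_k\geq\binom{k+t+1}{t+1}-\binom{k-e+t+1}{t+1},
\end{equation}
where the last term is read as $0$ if $e>k$. The second inequality follows by projecting $T$ birationally onto a hypersurface.

\begin{proposition}\label{P:base}
Suppose that $X$ has defect and $0\leq2k<d$, and put $B=B_k$. There is a hypersurface $X'=\{F'=0\}$ of degree $d$ with isolated singularities and with defect, such that $F'-F$ vanishes on $B$ and the restriction $H^n_0(X')\to H^n(X\cap B)$ is injective. In particular, $\dim(X\cap B)\geq n/2$.
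\end{proposition}

\begin{proof}
If $B=\PP^n$, take $X'=X$. Otherwise let $\Phi_1,\dots,\Phi_N$ span $H^0(\mathcal I(k))^2\cdot S_{d-2k}$, and consider the family $F+\sum t_i\Phi_i$.

We first show by Tougeron's argument \cite{Tougeron} that the family is \'etale locally trivial at each singular point of the fiber $t=0$. Write it in affine coordinates as $f+\phi$, and put $g_0=f$ and $g_i=\partial f/\partial x_i$. Then $\phi=\sum c_{ij}g_ig_j$ with $c_{ij}\in(t)$. Taylor's formula gives
$$(1+\varepsilon_0)f(x_1+\varepsilon_1,\dots,x_n+\varepsilon_n)=f+\sum g_i\varepsilon_i+\sum Q_{ab}(x,\varepsilon)\,\varepsilon_a\varepsilon_b.$$
After substituting $\varepsilon_i=\sum_jy_{ij}g_j$, this equals $f+\phi$ provided that
$$y_{ij}+\sum_{a,b}Q_{ab}\,y_{ai}y_{bj}=c_{ij}\quad\text{for all }i,j.$$
By Hensel's lemma, there is a solution with $y_{ij}\in(t)$ in the henselian local ring. This gives the trivialization. The family is thus proper and locally acyclic along $t=0$, so a general member $X'$ has the Betti numbers of $X$. Its singularities are isolated.

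The forms $F,\Phi_1,\dots,\Phi_N$ embed $U=\PP^n\setminus B$ into $\PP^N$. By Fact~\ref{F:Lef} and Poincar\'e duality, the Gysin map $H^n_c(X'\cap U)\to H^{n+2}_c(U)(1)$ is an isomorphism. Suppose that $\alpha\in H^n_0(X')$ vanishes on $X'\cap B=X\cap B$. Then $\alpha$ comes from $H^n_c(X'\cap U)$, more precisely from the subspace corresponding to the kernel of $H^{n+2}_c(U)(1)\to H^{n+2}(\PP^n)(1)$. This kernel is a quotient of $H^{n+1}(B)(1)$, so it has weights at most $n-1$. Fact~\ref{F:pure} gives $\alpha=0$.
\end{proof}

\subsection{Tangency}

\begin{lemma}\label{L:tangent}
Let $T\subseteq X$ be irreducible of dimension greater than $c\geq1$, and let $A_1,\dots,A_c$ be forms vanishing on $T$. Suppose that at a general point of $T$ the differentials $dA_j$ are independent and $dF$ lies in their span. Then $\sum(\deg A_j-1)\geq d-1$.
\end{lemma}

\begin{proof}
Cutting with general hyperplanes, replace $T$ by an integral variety of dimension $c$ disjoint from $\Sing X$. On a smooth dense open subset $T^\circ$ we can write $dF=\sum a_j\,dA_j$, where the $a_j$ have no common zero. Let $\partial_1,\dots,\partial_c$ be general constant vector fields. The partial derivatives of $F$ have no common zero on $T$. Hence $\partial_1F,\dots,\partial_cF$ cut out on $T$ a finite scheme $\Gamma\subseteq T^\circ$ of length $(d-1)^c\deg T$.

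The form $\Theta=\det(\partial_iA_j)$ is not identically zero on $T$, but by Cramer's rule it vanishes on the scheme $\Gamma$. So $\Gamma$ lies in the finite scheme cut out on $T$ by $\Theta$ and $c-1$ general linear combinations of the $\partial_iF$. B\'ezout's theorem gives $\deg\Theta\geq d-1$.
\end{proof}

\begin{corollary}\label{C:degree}
If $n=2m+1$ and $T\subseteq X$ is irreducible of dimension $m+1$, then $m(\deg T-1)\geq d-1$.
\end{corollary}

\begin{proof}
At a general point, $T$ is cut out transversally by $m$ cones over it of degree $\deg T$.
\end{proof}

\subsection{Subvarieties of bounded degree}\label{SS:module}

Fix positive integers $w,c,e$ with $w+c=n$. Consider a sequence of hypersurfaces $X$ with
$$d\to\infty\quad\text{and}\quad\tau/d^w\to\gamma<\infty,$$
and for each of them an irreducible variety $W\subseteq\PP^n$ of dimension $w$ and degree $e$. Implied constants below do not depend on the member of the sequence.

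Let $R=S/I_W$, and choose general coordinates $x_0,\dots,x_w,z_1,\dots,z_c$. Then $R$ is finite and generically separable over $K[x]$, and each $z_j$ generates the extension of fraction fields. The minimal polynomial $A_j(x,z_j)$ of $z_j$ is a form of degree $e$. Let $\Delta\in K[x]$ be $x_0$ times the product of the discriminants of the $A_j$. Its degree is bounded, and $R$ has at most $e^c$ generators over $K[x]$. Therefore $\dim(R/\Delta R)_k=O(k^{w-1})$.

Since $\partial A_j/\partial z_j$ divides $\Delta$ in $R$, the derivation $\Delta\,\partial/\partial x_i$ of $K[x]$ extends to $R$. We lift $\Delta$ times this extension to a homogeneous derivation of $S$,
$$\xi_i=\Delta^2\frac{\partial}{\partial x_i}+\sum_jb_{ij}\frac{\partial}{\partial z_j},\qquad i=0,\dots,w.$$
Let $R'=R[l_1,\dots,l_c]/(l_1,\dots,l_c)^2$, with $\deg l_j=1$. This is an $S$-algebra by means of $\phi\mapsto\phi+\sum_jl_j\,\partial\phi/\partial z_j$. Put
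$$M=R'/(F,\xi_1F,\dots,\xi_wF)R'.$$

\begin{lemma}\label{L:upper}
For positive integers $a$,
$$\limsup_{d\to\infty}\ d^{-w}\max_{k\leq ad}\dim M_k\leq\gamma\,\frac{a^c}{c!}+O(a^{c-1}).$$
\end{lemma}

\begin{proof}
Let $g_j=\partial F/\partial z_j$ and $\overline M=M/(g_1,\dots,g_c)M$. By the shape of the $\xi_i$ and Euler's relation, $\Delta^3$ annihilates $J\overline M$. Hence $\dim(J\overline M)_k=O(k^{w-1})$. The form $A_j$ maps to $l_j\,\partial A_j/\partial z_j$ in $R'$, so the cokernel of $S\to R'$ is a quotient of $\bigoplus_j(R/\Delta R)\,l_j$. As $\overline M/J\overline M=R'/JR'$, we obtain
$$\dim\overline M_k\leq\dim(S/J)_k+O(k^{w-1}).$$
The ideal $J$ is generated in degrees at most $d$ and defines a finite scheme. Thus $\dim(S/J)_k=\tau$ for $k\geq(n+1)d$, by \cite{Lazard}. For smaller $k$ we have $\dim\overline M_k\leq\dim R'_k=O(d^w)$. Now
$$\dim M_k\leq\sum_{\beta\in\ZZ_{\geq0}^c}\dim\overline M_{k-|\beta|(d-1)}.$$
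If $k\leq ad$ and $d$ is large, at most $\binom{a+c}c$ terms have nonnegative degree, and $O(a^{c-1})$ of these have degree less than $(n+1)d$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:AnyChar}}

\begin{proof}
(1) Write $n=2m+1$ and take $k=\lfloor(d-1)/n\rfloor$. By Proposition~\ref{P:base}, the set $X\cap B_k$ contains an irreducible $T$ of dimension $m+1$. Corollary~\ref{C:degree} gives $\deg T>k$. By \eqref{E:hilb}, $\tau\geq\binom{k+w}{w}\geq(d/n)^w/w!$ with $w=m+2$.

(2) Put $w=c=n/2$, and suppose that $\tau<(d-1)^w$ for a sequence of hypersurfaces with defect and $d\to\infty$. For $k=\lfloor d/3\rfloor$, Proposition~\ref{P:base} provides an irreducible $W\subseteq X\cap B_k$ of dimension $w$. Its degree $e$ is bounded by \eqref{E:hilb}. After passing to a subsequence, we are in the situation of Subsection~\ref{SS:module} with $\gamma\leq1$.

Since $F$ and the $\xi_iF$ vanish on $W$, the module $M$ surjects onto $R$. So Lemma~\ref{L:upper} gives $e\leq\gamma$, and $W$ is linear. Write $W=\{z_1=\dots=z_w=0\}$ and $F=\sum z_jG_j$. Then $J$ cuts out on $W$ the finite scheme $\{G_1=\dots=G_w=0\}$, of length $(d-1)^w$. This is a contradiction.

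Conversely, for general $G_j$ the hypersurface $\sum z_jG_j=0$ has exactly $(d-1)^w$ singular points, all with Tjurina number $1$. Let $h$ be the hyperplane class. The class of $W$ in $H^{n-2}(X\setminus\Sing X)$ is not a multiple of $h^{w-1}$, for otherwise its restriction to a smooth hyperplane section would have self-intersection $1/d$. By duality, $h^n(X)\geq2$.
\end{proof}

\section{Irregular surfaces in threefolds}\label{S:surf}

From now on the ground field is $\CC$. We use the language and the basic results of the minimal model program as in \cite{KM}.

\subsection{Surface singularities}

Consider an isolated hypersurface singularity in $\CC^3$ of geometric genus $p_g$. Take a good resolution with exceptional curve $A$, and let $s$ be the number of components of $A$. Durfee \cite{Durfee} showed that $2p_g=\mu_++b_1(A)$, and Laufer \cite{Laufer} that $\mu=12p_g+K^2+s-b_1(A)$, where $K$ is the canonical cycle. Thus
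$$\lambda:=\mu-\mu_+=\mu-2p_g+b_1(A)=10p_g+K^2+s.$$

\begin{fact}[Wahl, {\cite[Corollary~2.9]{Wahl}}]\label{F:Wahl}
We have $\mu-\tau\leq2p_g-b_1(A)$, that is, $\tau\geq\lambda$.
\end{fact}

For a normal Gorenstein projective surface $Y$, put $\theta(Y)=10\chi(\OO_Y)-K_Y^2$. If $Y$ has hypersurface singularities and $\widetilde Y\to Y$ is any resolution, with $s$ exceptional curves, then
\begin{equation}\label{E:lambda}
\lambda(Y)=\theta(Y)-\theta(\widetilde Y)+s.
\end{equation}
We will resolve $Y$ by modifying the ambient threefold, and compare the decrease of $\theta$ with that of $Y^3$.

\subsection{Terminal threefolds}

In this subsection $P$ is a projective $\QQ$-factorial terminal threefold with canonical divisor $K$. Its singular points are isolated, and the class group at a point of index $r$ is cyclic of order $r$, generated by $K$ \cite[Corollary~5.2]{Kawamata88}. Such a point has a \textit{basket} of quotient singularities $Q$ of type $\frac1{r_Q}(1,-1,b_Q)$, and $r$ is the least common multiple of the $r_Q$. Put $\varrho(P)=\sum_Q(r_Q-1/r_Q)$. A bar denotes the least nonnegative residue modulo $r_Q$.

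\begin{fact}[Reid, {\cite[10.2 and 10.3]{Reid}}]\label{F:RR}
We have $K\cdot c_2=\varrho(P)-24\chi(\OO_P)$. If $D$ is a Weil divisor with $D\sim i_QK$ at $Q$, where $0\leq i_Q<r_Q$, then
$$\chi(D)=\chi(\OO_P)+\tfrac1{12}D(D-K)(2D-K)+\tfrac1{12}D\cdot c_2+\sum_Qc_Q(D),$$
$$c_Q(D)=-i_Q\frac{r_Q^2-1}{12r_Q}+\sum_{j=1}^{i_Q-1}\frac{\overline{jb_Q}\,(r_Q-\overline{jb_Q})}{2r_Q}.$$
\end{fact}

Write $v_Q(D)=\overline{i_Qb_Q}$. Adding the formulas for $D$ and $-D$ gives
\begin{equation}\label{E:sym}
2\chi(\OO_P)-\chi(D)-\chi(-D)=\tfrac12D^2K+\sum_Q\frac{v_Q(D)\,(r_Q-v_Q(D))}{2r_Q}.
\end{equation}

\begin{lemma}\label{L:Gor}
Let $Y\subseteq P$ be a prime divisor such that $(P,tY)$ is canonical for some $t>\frac12$. Then $Y$ is normal and Gorenstein, $K+Y$ is Cartier along $Y$, and
$$6\,\theta(Y)=Y\cdot(5c_2+4Y^2+3KY-K^2)+5\varrho_Y,$$
where $\varrho_Y\leq\varrho(P)$ is the contribution to $\varrho(P)$ of the points on $Y$.
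\end{lemma}

\begin{proof}
The multiplicity of $Y$ along a curve is at most $1/t<2$, and $Y$ is Cohen--Macaulay by \cite[Corollary~5.25]{KM}. So $Y$ is normal.

Over a point of $Y$ at which $P$ has index $r>1$, there is a divisor $G$ of discrepancy $1/r$ \cite{Kawamata92}. Then $\ord_GY$ is a positive multiple of $1/r$ smaller than $2/r$, so it equals $1/r$. The homomorphism $\ord_G$ from the local class group to $\QQ/\ZZ$ sends $K$ to $-1/r$. It is therefore injective, and it kills $K+Y$. Hence $K+Y$ is Cartier along $Y$, and $K_Y=(K+Y)|_Y$.

Finally, $-Y\sim K$ at the points of $Y$. Fact~\ref{F:RR} for $D=-Y$ gives
$$12\chi(\OO_Y)=Y(K+Y)(K+2Y)+Y\cdot c_2+\varrho_Y,$$
and the formula follows.
\end{proof}

\subsection{Small thresholds}

Let $Y\subseteq P$ be as in Theorem~\ref{T:Surf}. Choose an embedded resolution that is an isomorphism outside $\Sing Y$, and run the $(K+\frac58Y)$-minimal model program over $P$. Here and below, $Y$ is replaced on each model by its strict transform. The result is a $\QQ$-factorial terminal pair $(P_0,\frac58Y_0)$ with $K_{P_0}+\frac58Y_0$ nef over $P$.

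\begin{proposition}\label{P:small}
We have $\theta(Y)-\theta(Y_0)\geq\frac5{18}(Y^3-Y_0^3)$.
\end{proposition}

\begin{proof}
Run the $K$-minimal model program over $P$ with scaling of $Y_0$:
$$P_0\dashrightarrow P_1\dashrightarrow\dots\dashrightarrow P_r=P.$$
It ends with $P$ because $P$ is smooth, and we may assume $r>0$. There are numbers $\frac58\geq t_0\geq\dots\geq t_{r-1}>0$ such that $K+t_iY$ is nef over $P$ on both $P_i$ and $P_{i+1}$, and is pulled back from the base of the $i$-th contraction.

On $P_i$, let $K_i^\circ$ and $Y_i^\circ$ be the differences between $K_{P_i}$, $Y_i$ and the pullbacks of $K_P$, $Y$. The divisors $K_i^\circ$ and $-Y_i^\circ$ are effective and lie over finitely many points of $P$. In particular, their products with pullbacks from $P$ vanish. By the Hodge index theorem on $Y_i$,
$$Y^3-Y_i^3=-(Y_i^\circ)^3=-(Y_i^\circ)^2\cdot Y_i\geq0.$$
Hence $\psi_i(t)=-(Y_i^\circ)^2(K_i^\circ+tY_i^\circ)$ is a nondecreasing function of $t$.

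Consider the $i$-th step, and write $D=K+t_iY$. For divisible $k$, the number $\chi(kD)$ is the same on $P_i$ and $P_{i+1}$. Thus $(K^2+c_2)D$ is the same too. If the step is a flip or contracts a divisor to a point, it only changes fibers over finitely many points of the base. Then $K^2D$ and $Y^2D$ are unchanged as well, and we put $\beta_i=0$.

Otherwise a divisor $E$ is contracted to a curve $C$, and we put $\beta_i=D\cdot C\geq0$. Generically along $C$, the step is the blowup of a smooth curve in a smooth threefold. So $E$ has discrepancy $1$, we have $E^2D=-\beta_i$, and $1/t_i$ is the multiplicity of $Y_{i+1}$ along $C$. In particular $1/t_i\geq2$.

In all cases, with $\varrho_i=\varrho(P_i)$, Fact~\ref{F:RR} now yields
$$c_2\cdot Y_{i+1}-c_2\cdot Y_i=\frac{\varrho_i-\varrho_{i+1}-\beta_i}{t_i},\qquad\psi_i(t_i)=\psi_{i+1}(t_i)+\frac{\beta_i}{t_i^2}.$$
The second relation gives $\psi_0(\frac58)\geq\sum\beta_i/t_i^2\geq2\sum\beta_i/t_i$. Since $\varrho_i\geq0$, $\varrho_r=0$ and the $t_i$ are nonincreasing, summation by parts gives $\sum(\varrho_i-\varrho_{i+1})/t_i\geq\varrho_0$. Consequently
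$$c_2\cdot Y-c_2\cdot Y_0-\varrho_0\geq-\tfrac12\psi_0(\tfrac58).$$
Insert this into Lemma~\ref{L:Gor}, and drop the index from $K_0^\circ$ and $Y_0^\circ$:
\begin{align*}
6\bigl(\theta(Y)-\theta(Y_0)\bigr)&\geq\tfrac52(Y^\circ)^2\bigl(K^\circ+\tfrac58Y^\circ\bigr)-Y^\circ\bigl(4(Y^\circ)^2+3K^\circ Y^\circ-(K^\circ)^2\bigr)\\
&=-\tfrac{111}{64}(Y^\circ)^3+Y_0\cdot\bigl(K_{P_0}+\tfrac58Y_0\bigr)\cdot\bigl(K^\circ-\tfrac98Y^\circ\bigr).
\end{align*}
The last product is nonnegative, because $K^\circ-\frac98Y^\circ$ cuts out on $Y_0$ an effective curve contracted in $P$. It remains to note that $\frac{111}{64}>\frac53$.
\end{proof}

\subsection{Large thresholds}

The remaining divisors are extracted one at a time. We use Reid's formula in the way introduced by Kawakita \cite{Kawakita}.

\begin{proposition}\label{P:large}
Let $P$ be a projective $\QQ$-factorial terminal threefold, and let $Y$ be a prime divisor with canonical threshold $t\in(\frac58,1)$. There is a divisorial contraction $\pi\colon P'\to P$ to a point of $Y$, with $P'$ again $\QQ$-factorial and terminal, such that $(P',tY')$ is canonical, $\chi(\OO_{Y'})<\chi(\OO_Y)$, and
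$$\theta(Y)-\theta(Y')+1\geq\tfrac5{18}\bigl(Y^3-(Y')^3\bigr).$$
\end{proposition}

\begin{proof}
As in \cite[Proposition~2.10]{Corti}, take a $\QQ$-factorial terminalization of the pair $(P,tY)$, run the $K$-minimal model program over $P$, and let $\pi$ be the last step. It is crepant for $(P,tY)$. Its exceptional divisor $E$ maps to a point, since $1/t$ is not an integer. Write
$$K_{P'}=\pi^*K_P+aE,\qquad Y'=\pi^*Y-NE,\qquad t=a/N,\qquad b=N-a.$$
Lemma~\ref{L:Gor} applies to $Y$ and to $Y'$. So $b$ is a positive integer, $K_{P'}+Y'\sim-bE$ near $E$, and $b<a$.

For an integer $1\leq j\leq a$, let $\ell_j\geq1$ be the colength of $\pi_*\OO(-jE)$; note that $\ell_1=1$. Kawamata--Viehweg vanishing gives $\chi(jE)=\chi(\OO_P)$ and $\chi(-jE)=\chi(\OO_P)-\ell_j$. Thus the left side of \eqref{E:sym} for $D=jE$ is $\ell_j$. Put
$$\nu=NE^3,\qquad\varepsilon=bE^3,\qquad\text{so that}\quad 0<\varepsilon<\tfrac38\nu.$$
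Let $v_Q=v_Q(E)$. Let $u$ and $u'$ be the sums of $v_Q(r_Q-v_Q)/r_Q$ over the baskets of the points of $E\setminus Y'$ and of $E\cap Y'$, respectively. Taking $j=1$ and $j=b$, we get
\begin{equation}\label{E:two}
2=\nu-\varepsilon+u+u',\qquad\ell_b\geq\tfrac12b^2(\nu-\varepsilon).
\end{equation}
By Serre duality $\chi(\OO_Y)=\chi(\OO_P)+\chi(K_P+Y)$, and likewise for $Y'$. Hence $\chi(\OO_Y)-\chi(\OO_{Y'})=\ell_b$. Moreover $K_Y^2-K_{Y'}^2=b^2\nu$ and $Y^3-(Y')^3=N^2\nu$. So we have to prove
\begin{equation}\label{E:goal}
10\,\ell_b-b^2\nu+1\geq\tfrac5{18}N^2\nu.
\end{equation}

At a point of $E\setminus Y'$ we have $K_{P'}\sim-bE$, so $b$ and $v_Q$ are prime to $r_Q$. Let $L$ be the least common multiple of these $r_Q$; it is prime to $b$. At a point of $E\cap Y'$ the divisor $bE$ is Cartier, so $r_Q$ divides $bv_Q$. Therefore $Lu$ and $bu'$ are integers.

Next, $b\nu=(K_{P'}+Y')\cdot Y'\cdot E$ is an integer. As $E$ is Cartier outside a finite set, $kE^3$ is an integer whenever $kE$ is Cartier. For $k=bL$ this says that $L\varepsilon\in\ZZ$. It follows that
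$$\kappa:=\nu+u'=2+\varepsilon-u\ \in\ \tfrac1b\ZZ\cap\tfrac1L\ZZ=\ZZ,\qquad 0<\varepsilon=\kappa-2+u<\tfrac38(\kappa-u').$$
Hence $1\leq\kappa\leq3$. We may replace $v_Q$ by $r_Q-v_Q$, and so assume $v_Q\leq r_Q/2$. Every nonzero term of $u$ or $u'$ is $\frac12$ or at least $\frac23$. This leaves the following possibilities for the pairs $(r_Q,v_Q)$ occurring in $u$:
\begin{itemize}
\item If $\kappa=3$, then $u<\frac18$, and there is none.
\item If $\kappa=2$, then $0<u<\frac34$, and there is one pair, $(2,1)$ or $(3,1)$.
\item If $\kappa=1$, then $1<u<\frac{11}8$. There is the single pair $(5,2)$, or $(3,1)$ twice, or $(2,1)$ together with $(r,1)$ for some $3\leq r\leq7$.
\end{itemize}
In every case the inequality $u'<\kappa-\frac83\varepsilon$ gives $u'<\frac23$, and it gives $u'<\frac12$ when $L$ is odd. But $u'=\frac12$ would make $b$ even and $L$ odd. Therefore $u'=0$. So $\nu=\kappa$ and $LE$ is Cartier, whence $b$ divides $L\varepsilon$. Using $\gcd(b,L)=1$ and $N=b\nu/\varepsilon$, we arrive at this list:
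$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccc}
\nu&3&2&2&1&1&1&1&1&1\\
\varepsilon&1&\frac12&\frac23&\frac16&\frac15&\frac14&\frac3{10}&\frac13&\frac5{14}\\
L&1&2&3&6&5&4&10&3\text{ or }6&14\\ \hline
b&1&1&1\text{ or }2&1&1&1&1\text{ or }3&1&1\text{ or }5\\
N/b&3&4&3&6&5&4&\frac{10}3&3&\frac{14}5
\end{array}$$
If $b=1$, the left side of \eqref{E:goal} is $8$, $9$, $10$ for $\nu=3$, $2$, $1$. The corresponding values of $N^2\nu$ are at most $27$, $32$, $36$, so \eqref{E:goal} holds.

Otherwise $(b,N,\nu)$ is $(2,6,2)$, $(3,10,1)$ or $(5,14,1)$. As $\ell_b$ is an integer, \eqref{E:two} gives $\ell_b\geq3$, $4$, $9$. The left side of \eqref{E:goal} is then at least $23$, $32$, $66$, and the right side is at most $20$, $28$, $55$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Surf}}

\begin{proof}
The first inequality is Fact~\ref{F:Wahl}. For the second, start from $(P_0,Y_0)$, whose canonical threshold exceeds $\frac58$. Apply Proposition~\ref{P:large} as long as the pair is not canonical. The process stops, because $\chi(\OO_Y)$ drops at each step and is bounded below by $\chi(\OO_{\widetilde Y})$.

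We reach a canonical pair $(P',Y')$. It is plt, so the Gorenstein surface $Y'$ has Du Val singularities, and its minimal resolution has the same $\theta$. Each step has created at least one exceptional curve. By \eqref{E:lambda} and Propositions~\ref{P:small} and~\ref{P:large},
$$\lambda(Y)\geq\tfrac5{18}\bigl(Y^3-(Y')^3\bigr).$$
It suffices to show that $(Y')^3\leq0$. Assume the contrary.

Since $P'\to P$ only modifies points, $(Y')^2H=Y^2H>0$. So $Y'|_{Y'}$ has positive degree with respect to some ample class. Let $D$ be a positive Cartier multiple of $Y'$. By Serre duality, $H^2(\mathcal G(kD))=0$ for $k\gg0$, for each coherent sheaf $\mathcal G$ on $Y'$. Filtering $\OO_D$ by such sheaves, we find $H^2(\OO_D(kD))=0$ for $k\gg0$. Thus $h^2(P',kD)$ is bounded, and Riemann--Roch shows that $Y'$ is big.

Write $Y'\sim_\QQ A+B$ with $A$ ample and $B$ effective. The coefficient of $Y'$ in $B$ is less than $1$, so after rescaling we may assume it is $0$. For small $\delta>0$ the pair $(P',(1-\delta)Y'+\delta B)$ is klt. Kawamata--Viehweg vanishing gives $H^1(P',K_{P'}+Y')=0$, or dually $H^2(\OO_{P'}(-Y'))=0$. Hence $H^1(\OO_{P'})\to H^1(\OO_{Y'})$ is surjective. Both varieties have rational singularities, so by Hodge theory $H^1(P,\CC)\to H^1(\widetilde Y,\CC)$ is surjective. This contradicts the hypothesis.
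\end{proof}

\section{Higher dimensions}\label{S:high}

Write $n=2m+1$, $w=m+2$ and $c=m-1$. Until Subsection~\ref{SS:ex} we assume $n\geq5$. All hypersurfaces $X$ have isolated singularities.

\subsection{Linear sections}

We need two facts on general complete intersections. The first is Teissier's idealistic Bertini theorem.

\begin{fact}\label{F:Bertini}
Let $T$ be a hypersurface in a smooth variety, with local equation $f$, and let $V$ be an intersection of general members of a base point free linear system. Near $T\cap V$, the restrictions to $V$ of all partial derivatives of $f$ are integral over the Jacobian ideal of $f|_V$.
\end{fact}

\begin{proof}
The variety $V$ is transversal to a stratification of $T$ with Thom's condition $a_f$, which exists by \cite{Hironaka}. So no limit of the directions $df$ annihilates the tangent space of $V$. This means that locally $|df|\leq C\,|d(f|_V)|$ on $V$ for a constant $C$.
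\end{proof}

\begin{fact}\label{F:cut}
A smooth projective variety of dimension at least $3$ has the same $H^1$ as any smooth nef and big divisor on it.
\end{fact}

This follows from Kawamata--Viehweg vanishing and Hodge theory. The next result holds in every degree.

\begin{proposition}\label{P:linear}
Let $W\subseteq\PP^n$ be a linear space of dimension $w$. If a resolution of $T=X\cap W$ has $H^1\neq0$, then $\tau(X)\geq\frac5{18}d^3(d-1)^c$.
\end{proposition}

\begin{proof}
Let $W=\{z_1=\dots=z_c=0\}$, and write
$$F=h(x)+\sum_jz_jG_j(x)+Q,\qquad Q\in(z_1,\dots,z_c)^2.$$
The points of $\Sing T$ where all $G_j$ vanish are singular on $X$. Hence $\dim\Sing T\leq c$, and $T$ is normal. The global Tjurina number is upper semicontinuous, so we may keep $h$ and assume that the $G_j$ and $Q$ are general. Then $F_s=h+\sum z_jG_j+sQ$ has Tjurina number at most $\tau(X)$ for all but finitely many $s$.

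Now $V=W\cap\{G_1=\dots=G_c=0\}$ is a smooth threefold with $H^1(V)=0$. The surface $Y=T\cap V$ is irreducible, and its singular locus is the finite set $V\cap\Sing T$. Its resolution is irregular by Fact~\ref{F:cut}. Theorem~\ref{T:Surf} gives $\lambda(Y)\geq\frac5{18}d^3(d-1)^c$.

At a singular point of $Y$, dehomogenize and choose local coordinates $z_j$, $u_j=G_j$ and $y_1,y_2,y_3$, where the $y_i$ are functions of $x$. Write $h=h_0(y)+\sum u_jk_j(u,y)$. Then
$$F_0=h_0(y)+\sum_j(z_j+k_j)u_j.$$
The Jacobian ideal of $F_0$ is generated by the $u_j$, the $z_j+k_j$ and the derivatives of $h_0$. By Fact~\ref{F:Bertini}, the $k_j$ are integral over it, and hence so are the $z_j$. Thus $|dQ|\leq C\,|dF_0|$ near the point, so the Milnor number of $F_s$ there is constant for small $s$.

By the splitting lemma with parameters, $F_s$ is the sum of a nondegenerate quadratic form in $2c$ variables and a $\mu$-constant deformation $h_s(y)$ of $h_0$. The Milnor lattice is constant in such a deformation. So the local Tjurina number of $F_s$ is $\tau(h_s)\geq\lambda(h_s)=\lambda(h_0)$. Summing over $\Sing Y$ gives $\tau(X)\geq\lambda(Y)$.
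\end{proof}

\subsection{A subvariety carrying the defect}\label{SS:W}

Consider a sequence of hypersurfaces with defect such that $d\to\infty$ and $\tau/d^w\to\gamma<\infty$. We pass to subsequences freely. Let $k=\lfloor d/n^2\rfloor$ and $B=B_k$. By \eqref{E:hilb}, $\dim B\leq w$, and the components of dimension $w$ have bounded degree. None of these lies in $X$, by Corollary~\ref{C:degree} applied to a hyperplane section. So $\dim(X\cap B)\leq m+1$.

Take $X'$ as in Proposition~\ref{P:base} and $0\neq\alpha\in H^n(X')=H^n_0(X')$. The classes on $X\cap B$ that vanish on resolutions of all its components have weight less than $n$. By purity, there is therefore a component $T$ of $X\cap B$ such that $\alpha$ is nonzero on a resolution of $T$. Necessarily $\dim T=m+1$.

\begin{lemma}
$T$ lies in a component $W$ of $B$ of dimension $w$.
\end{lemma}

\begin{proof}
Otherwise $T$ is a component of $B$. Let $\mathfrak b$ be the base ideal of $H^0(\mathcal I(k))$, and let $t\leq m$ be its log canonical threshold at the generic point of $T$. At that point, the multiplier ideal $\mathcal J(\mathfrak b^t)$ is the ideal of $T$. By Nadel vanishing and Castelnuovo--Mumford regularity, $\mathcal J(\mathfrak b^t)(mk)$ is globally generated \cite[Proposition~9.4.26]{Lazarsfeld}. So $m$ forms of degree $mk$ cut out $T$ transversally at a general point. Lemma~\ref{L:tangent} gives $m(mk-1)\geq d-1$, which is false.
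\end{proof}

We may assume that $e=\deg W$ is constant, and we use the notation of Subsection~\ref{SS:module}. Our aim is the inequality $e\leq6\gamma$. Define homogeneous ideals of $R$, and ideal sheaves on $W$, by
$$\jj=(F,\xi_0F,\dots,\xi_wF),\qquad\cc=(F)+\jj^2.$$
Over a standard chart of $\PP^w$ with affine coordinates $x_1,\dots,x_w$, Euler's relation gives
$$\jj=(f,\Delta^2\partial_1f,\dots,\Delta^2\partial_wf).$$
Here $f$ is the local equation of $X\cap W$, and $\partial_i$ is the lift of $\partial/\partial x_i$ to $W$. Recall that $\Delta\partial_i$ is a regular vector field.

The zero set of $\jj$ has two parts. The first is $X\cap W\cap\{\Delta=0\}$, of dimension at most $m$ by Corollary~\ref{C:degree}. The second is the singular locus of $X\cap W$ in the smooth open set $W\cap\{\Delta\neq0\}$. It has dimension at most $c$, by Lemma~\ref{L:tangent} applied to $A_1,\dots,A_c$.

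Let $\pi\colon P\to W$ be the functorial resolution of the normalized blowup of $\jj\cc$, and let $H$ be the pullback of a hyperplane. Write
$$\jj\OO_P=\OO_P(-Z),\qquad\cc\OO_P=\OO_P(-C),\qquad\pi^*X=Y+C.$$
Then $Z\leq C\leq2Z$. The system $|d'H-Z|$ is base point free for $d'=\deg\xi_iF=d+O(1)$.

\begin{lemma}\label{L:smooth}
The divisor $Y$ is smooth and has no component in common with $C$. Near $Y$ we have $C=2Z$.
\end{lemma}

\begin{proof}
At a point of $Y$, write $f=gy$, where $g$ generates $\cc\OO_P$ and $y$ defines $Y$. No multiple of $f$ generates $\cc\OO_P$ there. Hence some product $(\Delta^2\partial_if)(\Delta^2\partial_jf)$ does, and $C=2Z$ near the point.

The vector field $\zeta=(\Delta^2\partial_if)\Delta^2\partial_j$ maps $\OO_W$ into $\jj$ and $f$ into $\jj^2$. So it preserves $\jj$ and $\cc$, and lifts to the blowup. It then lifts to the normalization by Seidenberg's theorem, and to the functorial resolution by \cite[Corollary~4.7]{GKK}. On $P$ we have $\zeta g\in(g)$, while $\zeta f=y\,\zeta g+g\,\zeta y$ generates $(g)$. Thus $\zeta y$ is a unit. So $Y$ is smooth and transversal to $\zeta$, whereas $\zeta$ is tangent to every component of $C$.
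\end{proof}

\subsection{Reduction modulo $p$}

Put $s_i=(-1)^{i-1}Z^iH^{w-i}$. From $0\leq(d'H-Z)^iH^{w-i}\leq e(d')^i$ we get $s_i=O(d^i)$. So we may assume that $s_i/d^i$ converges to a limit $\sigma_i$. Since $\jj$ vanishes in codimension at least $2$, we have $s_1=0$ and $s_2\geq0$.

The count in the next proof is modelled on Watanabe and Yoshida's estimate for Hilbert--Kunz multiplicities \cite{WY}. For a related comparison of Milnor and Tjurina numbers, see Ma and Zuo \cite{MaZuo}.

\begin{proposition}\label{P:Frob}
We have $\sigma_2=0$ and $\sigma_3\leq\frac32\gamma$.
\end{proposition}

\begin{proof}
For $k>sd'$, the forms in $(\jj^s)_k$ embed the blowup of $\jj$. Therefore
$$v(k,s):=\lim_{q\to\infty}q^{-w}\dim(R/\jj^{sq})_{kq}=\frac{(kH)^w-(kH-sZ)^w}{w!}.$$
Let $h_0=F$ and $h_i=\xi_iF$ for $1\leq i\leq w$. Put $\mathsf m(k)=\max_{j\leq k}\dim M_j$. We claim that for $k>2d'$,
\begin{align}
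\mathsf m(k)+O(k^{w-1})&\geq v(k,1),\label{E:F1}\\
\mathsf m(k)+O(k^{w-1})&\geq v(k,2)+c\,v(k-1,1)-\sum_{i=0}^wv(k-\deg h_i,1).\label{E:F2}
\end{align}

Fix $X$ and $k$. Spread out all data over a finitely generated $\ZZ$-algebra, and pass to a geometric fiber over a general closed point. This preserves the finitely many numbers in the claim, as well as the properties of $R$ and $\Delta$ listed in Subsection~\ref{SS:module}. We may thus prove the claim over an algebraically closed field $K$ of characteristic $p$.

Let $q$ be a power of $p$, and let $M^{(q)}$ be the degree $k$ part of $M\otimes_RR^{1/q}$. Write $A=K[x]$. The ring $R^{1/q}$ is integral over the normal domain $A^{1/q}$, and by separability $z_1$ generates the extension of fraction fields. Hence $\Delta R^{1/q}\subseteq A^{1/q}[z_1]$, as in \cite[Lemma~6.5]{HH}. So the cokernel of $R\otimes_AA^{1/q}\to R^{1/q}$ is a quotient of $R^{1/q}/\Delta R^{1/q}$, whose graded pieces of degree at most $k$ have dimension $O(q^wk^{w-1})$. The monomial basis of $A^{1/q}$ over $A$ has $q^w$ elements of integral degree. Consequently
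$$\dim M^{(q)}\leq q^w\bigl(\mathsf m(k)+O(k^{w-1})\bigr),$$
with an implied constant depending only on $n$ and $e$.

As an $R$-module, $M$ has the generators $1,l_1,\dots,l_c$. The relations are the $h_il_j$ and $w+1$ elements of the form $h_i+\sum_j(*)\,l_j$. A presentation of $M\otimes_RR^{1/q}$ is obtained by raising all coefficients to the $q$-th power and multiplying the degrees by $q$. The resulting module surjects onto $R/\jj^q$, which gives \eqref{E:F1} as $q\to\infty$.

It also surjects onto the quotient of
$$R/\jj^{2q}\ \oplus\ \bigoplus_{j=1}^c(R/\jj^q)\,l_j$$
by $w+1$ elements $h_i^q+\sum_j(*)^q\,l_j$, of degrees $q\deg h_i$. Each of these is annihilated by $\jj^q$. This gives \eqref{E:F2} and proves the claim.

Now take $k=ad$ for an integer $a\geq3$, and let $d\to\infty$. Then
$$d^{-w}\,v(ad+O(1),s)\longrightarrow\sum_{i=2}^w\sigma_i\,s^i\,\frac{a^{w-i}}{i!\,(w-i)!}.$$
Recall that $w-3=c$. Comparing \eqref{E:F1} with Lemma~\ref{L:upper} for large $a$ shows that $\sigma_2=0$. Comparing the coefficients of $a^c/c!$ in \eqref{E:F2} and Lemma~\ref{L:upper} then gives
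\[\gamma\geq\tfrac16\sigma_3\bigl(8+c-(w+1)\bigr)=\tfrac23\sigma_3.\qedhere\]
\end{proof}

\subsection{The degree of the subvariety}

\begin{lemma}\label{L:irreg}
For large $d$, the divisor $Y$ is irreducible, $Y^2H^m>0$, and $H^1(P)\to H^1(Y)$ is not surjective.
\end{lemma}

\begin{proof}
The components of $Z$ have degree $0$ with respect to $H$. From $(2Z-C)(d'H-Z)H^m\geq0$ we thus get
$$YZH^m=-CZH^m\leq2s_2=o(d^2).$$
By Lemma~\ref{L:smooth}, a component $Y_i$ of $Y$ maps birationally to a component of $X\cap W$. This has degree at least $d/m$ by Corollary~\ref{C:degree}. As the $Y_i$ are disjoint,
$$Y_i^2H^m=Y_i(dH-2Z)H^m\geq d^2/m-4s_2>0.$$
By the Hodge index theorem on a general surface section, there is only one component. So $Y$ is a resolution of $T$, and $\alpha|_Y\neq0$.

The Gysin image of $\alpha$ in $H^{n+2}(\PP^n)$ is zero. Its pullback to $P$ is the sum, with multiplicities, of the Gysin images of $\alpha$ from resolutions of the components of $Y+C$. The components of $C$ contribute nothing, since they map to varieties of dimension at most $m$. Hence $H^n(Y)\to H^{n+2}(P)$ is not injective. This map is Poincar\'e dual to $H^1(P)\to H^1(Y)$.
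\end{proof}

The next lemma is a variant of Teissier's comparison of $f$ and $df$ along polar curves \cite{Teissier}.

\begin{lemma}\label{L:polar}
Let $E$ be a component of $C-Z$ lying over $\{\Delta=0\}$. Then $E$ is contracted by the map from $P$ to the blowup of $\jj$. In particular, $E\,(d'H-Z)^2H^c=0$.
\end{lemma}

\begin{proof}
Work near a general point of $E=\{t=0\}$, and write $\ord=\ord_E$. Number the affine coordinates so that $\ord\partial_1f$ is minimal. Put $\eta_i=\partial_if/\partial_1f$ and $\nu=\ord f-\ord\partial_1f$. Since $\ord f>\ord\jj$, the ideal $\jj\OO_P$ is generated by $\Delta^2\partial_1f$, and $\nu>2\ord\Delta>0$. Moreover,
$$\omega:=dx_1+\sum_{i\geq2}\eta_i\,dx_i=\frac f{\partial_1f}\cdot\frac{df}f\ \in\ t^\nu\,\Omega^1_P(\log E).$$

Suppose that $E$ is not contracted. Then $(x,\eta)$ is an immersion on $E$, and $\omega|_E=0$. So $(x_2,\dots,x_w,\eta_2,\dots,\eta_w)$ immerses $E$ as a Lagrangian for $\sum d\eta_i\wedge dx_i$. Every Lagrangian subspace projects isomorphically to a coordinate Lagrangian. Thus there is a partition $\{2,\dots,w\}=I\sqcup I'$ such that $t$, the $x_i$ with $i\in I$, and the $\eta_j$ with $j\in I'$ are local coordinates on $P$. With $y=x_1+\sum_{j\in I'}\eta_jx_j$,
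$$\omega=dy+\sum_{i\in I}\eta_i\,dx_i-\sum_{j\in I'}x_j\,d\eta_j.$$
Hence $t\,\partial y/\partial t\equiv0$ and $x_j\equiv\partial y/\partial\eta_j$ modulo $t^\nu$, for $j\in I'$. So modulo $t^\nu$, the function $y$ is independent of $t$, and then so are $x_1,\dots,x_w$ and $\Delta(x)$. As $\Delta$ vanishes on $E$, we get $\ord\Delta\geq\nu$, a contradiction.
\end{proof}

\begin{proposition}\label{P:e}
We have $e\leq4\sigma_3\leq6\gamma$.
\end{proposition}

\begin{proof}
Let $V$ be the threefold cut out on $W$ by $c$ general hyperplanes. The zeros of $\jj$ on $V\cap\{\Delta\neq0\}$ form a finite set $\Sigma$ of smooth points of $V$. Let $P_1$ be obtained from $\pi^{-1}(V)$ by undoing the modification over $\Sigma$. It is a smooth projective threefold. Denote by $Y_1,Z_1,C_1$ the pushforwards to $P_1$ of the restrictions of $Y,Z,C$. Then $Y_1+C_1\sim dH$, and $C_1=2Z_1$ near $Y_1$.

The surface $Y_1$ is irreducible, with singular locus $\Sigma$. Let $\mu$ be its total Milnor number. By Lemma~\ref{L:irreg} and Fact~\ref{F:cut}, Theorem~\ref{T:Surf} applies to $Y_1\subseteq P_1$. Hence
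\begin{equation}\label{E:up}
Y_1^3\leq\tfrac{18}5\lambda(Y_1)\leq4\mu.
\end{equation}

The divisor $\Gamma=d'H-Z_1$ has finitely many base points, so it is nef. At a point of $\Sigma$, the ideal $\jj\OO_V$ has the same integral closure as the Jacobian ideal of $f|_V$. This follows from Fact~\ref{F:Bertini}, together with the fact that $f|_V$ is integral over its Jacobian ideal. So the multiplicities of $\jj\OO_V$ along $\Sigma$ add up to $\mu$. Using $\sigma_1=\sigma_2=0$, we obtain
$$\Gamma^3=(d'H-Z)^3H^c+\mu=(e-\sigma_3)d^3+\mu+o(d^3).$$
Lemma~\ref{L:polar} gives $(C_1-Z_1)\Gamma^2=0$, so $Y_1\Gamma^2=(dH-Z_1)\Gamma^2=\Gamma^3+O(d^2)$. Also $Y_1H^2=ed$ and $Y_1\Gamma H\leq edd'$. Therefore
$$Y_1^3=Y_1\bigl(2\Gamma-(2d'-d)H\bigr)^2\geq4\Gamma^3-3ed^3+O(d^2)=(e-4\sigma_3)d^3+4\mu+o(d^3).$$
With \eqref{E:up}, this gives $e\leq4\sigma_3$. The other inequality is Proposition~\ref{P:Frob}.
\end{proof}

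\subsection{Examples}\label{SS:ex}

The following construction generalizes Zariski's irregular sextic multiple plane.

\begin{lemma}\label{L:ex}
Let $n=2c+3\geq3$, and let $d$ be divisible by $6$. Choose general forms $\Phi_1,\Phi_2,\Phi_3$ of degrees $d/2$, $d/3$, $d/6$, general linear forms $z_1,\dots,z_c$, and general forms $G_1,\dots,G_c$ of degree $d-1$. Then
$$X=\Bigl\{\Phi_1^2+\Phi_2^3+\Phi_3^6+\sum_jz_jG_j=0\Bigr\}$$
has defect, and $\tau(X)=\frac5{18}d^3(d-1)^c$.
\end{lemma}

\begin{proof}
By Bertini's theorem, $X$ is smooth outside $\{\Phi=z=0\}$, and on this set $dF=\sum G_j\,dz_j$. So $\Sing X$ consists of the $\frac1{36}d^3(d-1)^c$ points $\{\Phi=z=G=0\}$. At each of them these $n$ forms are local coordinates. The singularity is thus that of $g=y_1^2+y_2^3+y_3^6+\sum z_ju_j$, with Tjurina number $10$.

Let $U_g$ be the complement of $\{g=0\}$ in the weighted projective space whose weights are the degrees of our $n$ forms. The group $H^{n-1}(U_g)$ is the monodromy invariant part of the Milnor fiber cohomology of $g$, so it has dimension $2$. The map $(\Phi,z,G)\colon\PP^n\setminus X\to U_g$ becomes finite and surjective when restricted to a hyperplane missing $\Sing X$. As $U_g$ is a rational homology manifold, the map is injective on cohomology. By duality, $h^n(X)=h^{n-1}(\PP^n\setminus X)\geq2$.
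\end{proof}

\subsection{Proof of Theorem~\ref{T:Main}}

\begin{proof}
We may assume that the singularities are isolated. Then the four cohomology theories give the same notion of defect, and we may take $K=\CC$, see \cite[Section~2]{Lindner}.

If $n=3$ and $\widetilde X$ is a resolution, then $H^3(X)$ injects into $H^3(\widetilde X)$ by Fact~\ref{F:pure}. So $H^1(\widetilde X)\neq0$, and Theorem~\ref{T:Surf} gives $\tau(X)\geq\frac5{18}d^3$.

Let $n\geq5$, and suppose that there are counterexamples of arbitrarily large degree. They form a sequence as in Subsection~\ref{SS:W} with $\gamma\leq\frac5{18}$. Proposition~\ref{P:e} gives $e\leq\frac53$, so $W$ is linear. By Lemma~\ref{L:irreg}, a resolution of $X\cap W$ is irregular. Proposition~\ref{P:linear} shows that $X$ satisfies the bound, a contradiction.

The last assertion is Lemma~\ref{L:ex}, where the general forms can be chosen over $\QQ$.
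\end{proof}

\begin{remarks}\quad
\begin{itemize}
\item The proof gives a structural statement. Fix $\delta>0$ and an odd $n$. If $d$ is large and $X$ has defect with $\tau(X)\leq(\frac13-\delta)d^{(n+3)/2}$, then some linear section of $X$ of dimension $(n+1)/2$ has an irregular resolution.
\item In Lemma~\ref{L:ex}, one can replace $\Phi_1^2+\Phi_2^3+\Phi_3^6$ by a sum of three $d$-th powers of linear forms. This gives defect with $\tau=(d-1)^{(n+3)/2}$ for every $d\geq3$. So the exponent is optimal without any condition on $d$.
\end{itemize}
\end{remarks}

\begin{question}
Does the inequality of Theorem~\ref{T:Main} hold for all $d$ when $n\geq5$? Does it hold in positive characteristic?
\end{question}

\begin{thebibliography}{99}

\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{Cheltsov} I.~Cheltsov, \emph{Factorial threefold hypersurfaces}, J. Algebraic Geom. \textbf{19} (2010).

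\bibitem{Corti} A.~Corti, \emph{Factoring birational maps of threefolds after Sarkisov}, J. Algebraic Geom. \textbf{4} (1995).

\bibitem{Durfee} A.~Durfee, \emph{The signature of smoothings of complex surface singularities}, Math. Ann. \textbf{232} (1978).

\bibitem{GKK} D.~Greb, S.~Kebekus and S.~Kov\'acs, \emph{Extension theorems for differential forms and Bogomolov--Sommese vanishing on log canonical varieties}, Compos. Math. \textbf{146} (2010).

\bibitem{Hironaka} H.~Hironaka, \emph{Stratification and flatness}, in: Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.

\bibitem{HH} M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and the Brian\c con--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem{JungSaito} S.-J.~Jung and M.~Saito, \emph{Defect of projective hypersurfaces with isolated singularities}, arXiv:2512.23522.

\bibitem{Katz} N.~Katz, \emph{Affine cohomological transforms, perversity, and monodromy}, J. Amer. Math. Soc. \textbf{6} (1993).

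\bibitem{Kawakita} M.~Kawakita, \emph{Divisorial contractions in dimension three which contract divisors to smooth points}, Invent. Math. \textbf{145} (2001).

\bibitem{Kawamata88} Y.~Kawamata, \emph{Crepant blowing-up of $3$-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. \textbf{127} (1988).

\bibitem{Kawamata92} Y.~Kawamata, \emph{The minimal discrepancy of a $3$-fold terminal singularity}, appendix to V.~Shokurov, \emph{$3$-fold log flips}, Russian Acad. Sci. Izv. Math. \textbf{40} (1993).

\bibitem{Kloosterman} R.~Kloosterman, \emph{Maximal families of nodal varieties with defect}, arXiv:1310.0227.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Laufer} H.~Laufer, \emph{On $\mu$ for surface singularities}, Proc. Sympos. Pure Math. \textbf{30}, Part 1 (1977).

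\bibitem{Lazard} D.~Lazard, \emph{R\'esolution des syst\`emes d'\'equations alg\'ebriques}, Theoret. Comput. Sci. \textbf{15} (1981).

\bibitem{Lazarsfeld} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{Lindner} N.~Lindner, \emph{Hypersurfaces with defect}, arXiv:1610.04077.

\bibitem{MaZuo} Ma and H.~Zuo, \emph{The quotient of Milnor number by Tjurina number of hypersurface singularities in arbitrary characteristic}, arXiv:2604.17757.

\bibitem{OpenAI} OpenAI, \emph{Commuting division-coefficient forms and the Artinian Eisenbud--Green--Harris conjecture}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Otwinowska} A.~Otwinowska, \emph{Composantes de petite codimension du lieu de Noether--Lefschetz: un argument asymptotique en faveur de la conjecture de Hodge pour les hypersurfaces}, J. Algebraic Geom. \textbf{12} (2003).

\bibitem{PRS} F.~Polizzi, A.~Rapagnetta and P.~Sabatino, \emph{On factoriality of threefolds with isolated singularities}, Michigan Math. J. \textbf{63} (2014).

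\bibitem{Reid} M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987).

\bibitem{Teissier} B.~Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque \textbf{7--8} (1973).

\bibitem{Tougeron} J.-C.~Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\bibitem{Wahl} J.~Wahl, \emph{A characterization of quasi-homogeneous Gorenstein surface singularities}, Compositio Math. \textbf{55} (1985).

\bibitem{WY} K.-i.~Watanabe and K.-i.~Yoshida, \emph{Hilbert--Kunz multiplicity of three-dimensional local rings}, Nagoya Math. J. \textbf{177} (2005).

\end{thebibliography}

\end{document}
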